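\documentclass[twoside,tbtags,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\EE}{\mathbf{E}\,}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\lambda}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\QS}{\texttt{Quicksort}}

\begin{document}

\title[Bit Comparisons in Quicksort]
{The Mean Number of Bit Comparisons in Quicksort:\\
An Elementary Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fill and Janson determined the expected number of bit comparisons that
\QS\ makes on $n$ uniformly distributed keys, both exactly and in an
asymptotic expansion with remainder $O(\log n)$. They obtained the
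expansion by Rice's method. We give a short real-variable proof of their
full theorem. We show that the expected cost per key is, up to a small
error, the mean of a quadratic plus a periodic function of one explicit
random variable. The smooth terms of the expansion then come from the mean
and variance of this variable, and the fluctuations from its characteristic
function. We also prove their result for nonuniform keys under a weaker
integrability condition.
\end{abstract}

\maketitle

\section{Introduction and summary}\label{S:intro}

The cost of a sorting algorithm can be measured by the number of times it
compares two keys or, more finely, by the number of times it compares two
bits. For \QS, the mean of the first count is a textbook exercise. The mean
of the second was found by Fill and Janson~\cite{FJ04,FJ12} with the help of
complex analysis. In this paper we show that elementary probability
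suffices for the second count as well, with no loss of precision. (Earlier
work, including the ideas that we borrow, is discussed in
Remark~\ref{R:lit}.)

To be precise, let $X_1,\dots,X_n$ be independent keys in $(0,1)$, uniformly
distributed unless we say otherwise. Two keys $x$ and $y$ are compared by
reading their binary expansions from the left. This takes $b(x,y)$
\emph{bit comparisons}, where $b(x,y)\ge1$ is the first position at which
the expansions disagree. Let $B_n$ be the sum of these costs over all pairs
of keys that \QS\ compares.

Our main purpose is to prove the following theorem, which says in particular
that $\EE B_n\sim n(\ln n)(\lg n)$. We write $\ln$ and $\lg$ for logarithms
to bases $e$ and $2$, and $\gamma$ for Euler's constant, and we put
\[
a:=\ln2,\qquad \beta:=2\pi/a.
\]
Further, $\{x\}:=x-\lfloor x\rfloor$, $x^+:=\max(x,0)$, and $x^-:=(-x)^+$.

\begin{theorem}[{Fill and Janson \cite[Theorem 1.1]{FJ12}}]\label{T:main}
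For $n$ independent uniform keys,
\begin{align}
\EE B_n&=2\sum_{k=2}^n(-1)^k\binom nk\frac1{(k-1)k[1-2^{-(k-1)}]}
\label{exact}\\
&=n(\ln n)(\lg n)-c_1n\ln n+c_2n+\pi_nn+O(\log n).\label{asy}
\end{align}
Here
\begin{align*}
c_1&:=\frac{4-2\gamma-a}{a}\approx3.105,\\
c_2&:=\frac1a\left[\frac{(6-a)^2}6-(4-a)\gamma+\frac{\pi^2}6+\gamma^2\right]
\approx6.872,
\end{align*}
and
\begin{equation}\label{pin}
\pi_n:=\sum_{k\in\ZZ\setminus\{0\}}\frac{i}{\pi k(-1-i\beta k)}\,
\Gamma(-1-i\beta k)\,n^{i\beta k}.
\end{equation}
As a function of $\lg n$, the series $\pi_n$ has period $1$, and
$\sup|\pi_n|<5\times10^{-9}$.
\end{theorem}

The proof turns on one identity. Let $U$ and $U'$ be uniform on $(0,1)$, let
$M_n$ be distributed as the minimum of $n-1$ independent uniform variables,
and let all three be independent. Define
\begin{equation}\label{g}
V_n:=\lg\frac{UU'}{M_n},\qquad g(x):=x^2+x+\{x\}(1-\{x\}).
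\end{equation}
We shall see (Proposition~\ref{P:rep}) that
\begin{equation}\label{rep}
\EE B_n=a\,n\,\EE g(V_n^+),\qquad n\ge2.
\end{equation}
Now $V_n$ is rarely negative, and it is close to $\lg n+Z$ for a random
variable $Z$ that does not depend on $n$. The mean and variance of $Z$ thus
give $c_1$ and $c_2$, and the Fourier series of $\{x\}(1-\{x\})$ gives
$\pi_n$.

For comparison, Rice's method writes \eqref{exact} as a contour integral. To
carry it out in full, one must justify moving the contour across infinitely
many poles, compute the residues (one of them at a triple pole), and
estimate an infinite series of ratios of gamma functions. None of these
steps occurs below, and we need neither Mellin inversion nor
de-Poissonization. Our derivation of \eqref{exact} also avoids the joint
densities of order statistics used in~\cite{FJ12}.

The same representation leads to a short treatment of keys with a general
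density~$f$. Let $\mu_f(\gl)$ be the expected number of bit comparisons when
the number of keys is Poisson with mean $\gl$, independent of their values,
and write $\mu_\unif(\gl)$ in the case $f\equiv1$. The next result is
\cite[Theorem~1.3]{FJ12}, except that the exponent $4$ in the hypothesis
there is lowered to $2$.

\begin{theorem}\label{T:f}
Suppose that $\int_0^1f\,[(\ln f)^+]^2<\infty$, and put
$H(f):=\int_0^1f\lg f$. Then, as $\gl\to\infty$,
\[
\mu_f(\gl)=\mu_\unif(\gl)+2H(f)\gl\ln\gl+o(\gl\log\gl).
\]
\end{theorem}

Section~\ref{S:review} recalls which pairs of keys \QS\ compares. We prove
\eqref{exact} in Section~\ref{S:exact} and the rest of Theorem~\ref{T:main}
in Section~\ref{S:asy}. Section~\ref{S:f}, which is not needed for
Theorem~\ref{T:main}, contains the proof of Theorem~\ref{T:f}.

\begin{Remark}\label{R:lit}
The following work is closest to ours.
\begin{itemize}
\item From Fill and Janson~\cite{FJ12} we keep the splitting of the cost
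according to common prefixes, and the polynomial \eqref{q}, which they reach
by another route. Formula \eqref{levels} and the use of convexity in
Section~\ref{S:f} are theirs too. Everything we need is proved here.
\item Vall\'ee, Cl\'ement, Fill, and Flajolet~\cite{VCFF} and Cl\'ement,
Nguyen Thi, and Vall\'ee~\cite{CNV} treat far more general sources of
strings, again by complex analysis.
\item Seidel~\cite{Seidel} expresses the expected cost of sorting a fixed
set of strings in terms of its trie, and deduces a simple analysis of \QS\
on random strings. As far as we know, that analysis does not give the
periodic term and the logarithmic remainder in \eqref{asy}.
\item The closest work in method is that of Janson~\cite{J06},
\cite[Section~3]{J12}. He obtains periodic terms, for example in the mean
depth of a trie, by rounding a shifted Gumbel variable and using Fourier
series. The variable $\ln(1/M_n)$ and its Gumbel limit already appear
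in~\cite{J12}, and Section~\ref{S:terms} is an application of this idea.
What we add is the identity \eqref{rep}, which makes the idea available for
\QS, and the estimate in Lemma~\ref{L:error}, which gives the full remainder
bound.
\end{itemize}
\end{Remark}

\section{Review: the pairs of keys compared by Quicksort}\label{S:review}

\QS\ selects a random key as pivot, compares it with all the others, and then
sorts the smaller keys and the larger keys recursively. Independent and
identically distributed keys arrive in uniformly random order, and an
order-preserving partition leaves the two subarrays in independent uniformly
random orders. So, as is standard (see, e.g., \cite[Section~1.1]{Fill}), we
may take the pivot of each subarray to be its key of smallest index.

Fix $i<j$ and consider the keys in the closed interval with endpoints $X_i$
and $X_j$. They stay in one subarray until one of them becomes a pivot, and
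that one has the smallest index among them. If it is $X_i$, then $X_i$ and
$X_j$ are compared, exactly once. Otherwise they are separated and are never
compared. Thus $X_i$ and $X_j$ are compared if and only if none of
$X_1,\dots,X_{i-1}$ lies between them. For keys with continuous distribution
function $F$, this gives
\begin{equation}\label{pair}
\PP(X_i\text{ and }X_j\text{ are compared}\mid X_i,X_j)
=\bigl(1-|F(X_i)-F(X_j)|\bigr)^{i-1}.
\end{equation}

\section{Exact mean number of bit comparisons}\label{S:exact}

Let the keys be uniform and put $D:=|X_1-X_2|$. Every pair $(X_i,X_j)$ has
the law of $(X_1,X_2)$, so \eqref{pair} gives
\begin{equation}\label{sum}
\EE B_n=\EE[b(X_1,X_2)\,q_n(D)],
\end{equation}
where, summing two geometric series,
\begin{equation}\label{q}
q_n(t):=\sum_{1\le i<j\le n}(1-t)^{i-1}
=\frac{(1-t)^n-1+nt}{t^2}
=\sum_{k=2}^n(-1)^k\binom nk t^{k-2}.
\end{equation}
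The density of $D$ is $2(1-t)$ on $(0,1)$, whence $\EE D^{k-2}=2/[(k-1)k]$.

Now $b(X_1,X_2)$ is the number of integers $\ell\ge0$ such that $X_1$ and
$X_2$ share their first $\ell$ bits. They do so with probability
$2^{-\ell}$, and given this event their distance is distributed as
$2^{-\ell}D$. Hence, for $k\ge2$,
\[
\EE[b(X_1,X_2)D^{k-2}]
=\sum_{\ell=0}^\infty2^{-\ell}\,\EE(2^{-\ell}D)^{k-2}
=\frac2{(k-1)k[1-2^{-(k-1)}]}.
\]
Together with \eqref{sum} and \eqref{q}, this proves \eqref{exact}.

\section{Asymptotic mean number of bit comparisons}\label{S:asy}

Let $n\ge2$, and let $T$ be exponential with mean $1$ and independent of
$(U,U')$. We realize $M_n$, and define $Z$, by
\[
M_n:=1-e^{-T/(n-1)},\qquad Z:=\lg\frac{UU'}T.
\]
Then $\PP(M_n>x)=(1-x)^{n-1}$ for $0\le x\le1$, as required, and
$\EE M_n=1/n$.

The function $g$ in \eqref{g} is continuous, vanishes at $0$, and has
derivative $2x+2-2\{x\}=2\lceil x\rceil$ off the integers. Therefore
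\begin{equation}\label{gint}
g(x)=2\int_0^x\lceil v\rceil\,dv
\quad\text{and}\quad
g(-x)=2\int_0^x\lfloor v\rfloor\,dv,\qquad x\ge0.
\end{equation}

\subsection{Reduction to one random variable}

\begin{proposition}\label{P:rep}
For $n\ge2$ we have $\EE B_n=a\,n\,\EE g(V_n^+)$.
\end{proposition}

\begin{proof}
Since $\EE(UU')^{k-1}=k^{-2}$, the binomial theorem gives, for $v\ge0$,
\[
\PP(V_n>v)=1-\EE(1-2^{-v}UU')^{n-1}
=\sum_{k=2}^n(-1)^k\binom{n-1}{k-1}\frac{2^{-(k-1)v}}{k^2}.
\]
By \eqref{gint}, $\EE g(V_n^+)=2\int_0^\infty\lceil v\rceil\,\PP(V_n>v)\,dv$.
We integrate the finite sum term by term, using
\[
\int_0^\infty\lceil v\rceil\,2^{-(k-1)v}\,dv
=\sum_{\ell=0}^\infty\int_\ell^\infty2^{-(k-1)v}\,dv
=\frac1{a(k-1)[1-2^{-(k-1)}]}.
\]
Since $n\binom{n-1}{k-1}=k\binom nk$, we find that $a\,n\,\EE g(V_n^+)$ is
the right side of \eqref{exact}.
\end{proof}

The next lemma is the only approximation in the proof of \eqref{asy}.

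\begin{lemma}\label{L:error}
We have $\EE g(V_n^+)=\EE g(\lg n+Z)+O(n^{-1}\log n)$.
\end{lemma}

\begin{proof}
We first remove the positive part. The function $\PP(UU'<x)=x(1-\ln x)$ is
concave on $(0,1]$, and $\EE M_n=1/n$. So by Jensen's inequality, for
$v\ge0$,
\[
\PP(V_n<-v)=\PP(UU'<2^{-v}M_n)\le n^{-1}2^{-v}(1+av+\ln n).
\]
Hence, by \eqref{gint},
\[
\EE g(V_n)-\EE g(V_n^+)
=2\int_0^\infty\lfloor v\rfloor\,\PP(V_n<-v)\,dv=O(n^{-1}\log n).
\]

Next write $V_n=\lg n+Z+\Delta$. With $y:=T/(n-1)$ we have
\[
a\Delta=\ln\frac{y}{1-e^{-y}}-\ln\frac n{n-1}.
\]
Since $ye^{-y}\le1-e^{-y}\le y$, it follows that $a|\Delta|\le(T+1)/(n-1)$,
and so $\EE\Delta^2=O(n^{-2})$. The bound $|g'(x)|\le2(1+|x|)$ gives
\[
|g(V_n)-g(\lg n+Z)|\le2|\Delta|\,(1+\lg n+|Z|+|\Delta|).
\]
As $\EE Z^2<\infty$, the right side has mean $O(n^{-1}\log n)$ by the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{The terms of the expansion}\label{S:terms}

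We use three classical facts; see \cite[\S\S5.4 and 24.8]{NIST}.
\begin{itemize}
\item The Gumbel variable $-\ln T$ has characteristic function
$\EE T^{-it}=\Gamma(1-it)$, mean $\gamma$, and variance $\pi^2/6$.
\item For real $x$,
$\{x\}(1-\{x\})=\frac16-\frac1{2\pi^2}\sum_{k\ne0}k^{-2}e^{2\pi ikx}$.
\item For real $t\ne0$, $|\Gamma(1-it)|^2=\pi t/\sinh(\pi t)$.
\end{itemize}

The variable $\ln U$ has mean $-1$, variance $1$, and characteristic
function $(1+it)^{-1}$. Since $aZ=\ln U+\ln U'-\ln T$ is a sum of independent
terms,
\[
\EE Z=\frac{\gamma-2}a,\qquad
\Var Z=\frac{2+\pi^2/6}{a^2},\qquad
\EE e^{2\pi ikZ}=\frac{\Gamma(1-i\beta k)}{(1+i\beta k)^2}.
\]
Insert the Fourier series into the definition of $g$. It converges
absolutely and uniformly, so we may take expectations term by term. For
every real $\gl>0$ we obtain
\begin{equation}\label{terms}
\begin{split}
a\,\EE g(\lg\gl+Z)
&=\frac{(\ln\gl+\gamma-2)^2+2+\pi^2/6}a+(\ln\gl+\gamma-2)+\frac a6\\
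&\qquad-\frac a{2\pi^2}\sum_{k\ne0}
\frac{\Gamma(1-i\beta k)}{k^2(1+i\beta k)^2}\,\gl^{i\beta k}.
\end{split}
\end{equation}
Expanding the square and noting that $6-2a+a^2/6=(6-a)^2/6$, we see that the
first line on the right is $(\ln\gl)(\lg\gl)-c_1\ln\gl+c_2$. The second
line, with its sign, is the series $\pi_\gl$ of \eqref{pin}, because
$a\beta=2\pi$ and
\[
\Gamma(1-i\beta k)=i\beta k\,(1+i\beta k)\,\Gamma(-1-i\beta k).
\]
Taking $\gl=n$ and applying Proposition~\ref{P:rep} and Lemma~\ref{L:error},
we get \eqref{asy}.

The periodicity is clear from $\gl^{i\beta k}=e^{2\pi ik\lg\gl}$. To bound
the amplitude, note that $x/\sinh x$ decreases for $x>0$, that
$\pi\beta>28.47$, and that $\sinh28.47>1.15\times10^{12}$. The third fact
above then gives $|\Gamma(1-i\beta k)|<5\times10^{-6}$ for all $k\ne0$.
Since $a/\pi^2<0.071$, $\beta>9$, and $\sum_{k\ge1}k^{-4}<1.1$, the second
line of \eqref{terms} yields
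\[
|\pi_\gl|\le\frac a{\pi^2}\sum_{k=1}^\infty\frac{5\times10^{-6}}{\beta^2k^4}
<\frac{0.071\times1.1\times5\times10^{-6}}{81}<4.9\times10^{-9}.
\]
Theorem~\ref{T:main} is now proved in full. \qed

\section{Mean number of bit comparisons for a general density}\label{S:f}

We prove Theorem~\ref{T:f} by bounding $\mu_f$ above and below by averages
of $\mu:=\mu_\unif$. Integrals without limits are over $(0,1)$, and
$f_\ell$ denotes the function obtained by averaging $f$ over each dyadic
interval of length $2^{-\ell}$. For $x\ge0$ put
\[
\kappa(x):=2\sum_{k=2}^\infty\frac{(-x)^k}{k!\,(k-1)k}.
\]
This function is convex and nonnegative, since $\kappa(0)=\kappa'(0)=0$ and
$\kappa''(x)=2(e^{-x}-1+x)/x^2>0$.

\begin{lemma}\label{L:Poi}
For every density $f$ on $(0,1)$,
\begin{equation}\label{levels}
\mu_f(\gl)=\sum_{\ell=0}^\infty2^\ell\int\kappa(2^{-\ell}\gl f_\ell).
\end{equation}
Moreover, uniformly for $x\ge0$ (with the logarithmic terms read as $0$ at
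$x=0$),
\begin{equation}\label{crude}
\begin{split}
\kappa(x)&=2x\ln x+O(1+x),\\
\mu(x)&=x(\ln x)(\lg x)-c_1x\ln x+O(1+x).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be a dyadic interval with $p:=\int_If>0$. Given that two keys lie
in~$I$, their images under $F$ are independent and uniform on an interval of
length~$p$. Let $D$ have density $2(1-t)$ as before. By \eqref{pair}, when
there are $n$ keys the expected number of compared pairs lying in $I$ is
\[
p^2\,\EE q_n(pD)=2\sum_{k=2}^n\binom nk\frac{(-p)^k}{(k-1)k}.
\]
For a Poisson($\gl$) number $N$ of keys this becomes $\kappa(\gl p)$, since
$\EE\binom Nk=\gl^k/k!$. A comparison costs one unit for each dyadic interval
containing both keys, so summing over $I$ gives \eqref{levels}.

For $x>0$, just as in Proposition~\ref{P:rep},
\[
\PP(\lg x+Z>v)=1-\EE e^{-x2^{-v}UU'}
=\sum_{k=2}^\infty(-1)^k\frac{(x2^{-v})^{k-1}}{k!\,k}.
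\]
Integrating over $v>0$ gives $\kappa(x)=2ax\,\EE(\lg x+Z)^+$. By
\eqref{gint} we have $g(y^+)=2\sum_{\ell\ge0}(y-\ell)^+$, so \eqref{levels}
with $f\equiv1$ gives $\mu(x)=ax\,\EE g((\lg x+Z)^+)$. Now
\[
y^+-y=y^-,\qquad 0\le g(y)-g(y^+)\le(y^-)^2,\qquad
(\lg x+Z)^-\le(\lg x)^-+|Z|,
\]
and $x[(\lg x)^-]^j$ is bounded for $j=1,2$. Thus dropping the positive
parts changes the formulas for $\kappa(x)$ and $\mu(x)$ by $O(1+x)$. In view
of \eqref{terms}, this proves \eqref{crude}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:f}]
Let $\gl\ge1$. If a density $h$ satisfies the hypothesis of the theorem, then
$\int h(\ln h)^2<\infty$. Substituting $x=\gl h$ in \eqref{crude} and
integrating, we get
\begin{equation}\label{avg}
\int\mu(\gl h)=\mu(\gl)+2H(h)\gl\ln\gl+O(\gl),
\end{equation}
with a constant depending on $h$.

By Jensen's inequality, replacing $f_\ell$ by $f$ cannot decrease any term of
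\eqref{levels}. Now fix $r$ and replace $f_\ell$ by $f_r$ instead. For
$\ell\ge r$ this cannot increase the term, again by Jensen's inequality. For
each $\ell<r$ the term is $2\gl\ln\gl+O(\gl)$ both before and after the
replacement, by \eqref{crude}, since $f_\ell$ and $f_r$ are bounded
densities. So, for some $C_r$ not depending on $\gl$,
\[
\int\mu(\gl f_r)-C_r\gl\le\mu_f(\gl)\le\int\mu(\gl f).
\]
By \eqref{avg}, it follows that
\[
H(f_r)\le\liminf_{\gl\to\infty}\frac{\mu_f(\gl)-\mu(\gl)}{2\gl\ln\gl}
\le\limsup_{\gl\to\infty}\frac{\mu_f(\gl)-\mu(\gl)}{2\gl\ln\gl}\le H(f).
\]
Finally, $f_r\to f$ almost everywhere by Lebesgue's differentiation theorem,
and $x\lg x$ is bounded below. Fatou's lemma therefore gives
$\liminf_{r\to\infty}H(f_r)\ge H(f)$, and the theorem follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CNV}
J.~Cl\'ement, T.~H. Nguyen Thi, and B.~Vall\'ee.
Towards a realistic analysis of some popular sorting algorithms.
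\emph{Combin. Probab. Comput.} 24 (2015), 104--144.

\bibitem{Fill}
J.~A. Fill.
Distributional convergence for the number of symbol comparisons used by
QuickSort.
\emph{Ann. Appl. Probab.} 23 (2013), 1129--1147.

\bibitem{FJ04}
J.~A. Fill and S.~Janson.
The number of bit comparisons used by Quicksort: an average-case analysis.
In \emph{Proc. 15th ACM--SIAM Symposium on Discrete Algorithms}, 2004,
300--307.

\bibitem{FJ12}
J.~A. Fill and S.~Janson.
The number of bit comparisons used by Quicksort: an average-case analysis.
\emph{Electron. J. Probab.} 17 (2012), no.~43, 1--22. arXiv:1202.2595.

\bibitem{J06}
S.~Janson.
Rounding of continuous random variables and oscillatory asymptotics.
\emph{Ann. Probab.} 34 (2006), 1807--1826. arXiv:math/0509009.

\bibitem{J12}
S.~Janson.
Renewal theory in the analysis of tries and strings.
\emph{Theoret. Comput. Sci.} 416 (2012), 33--54. arXiv:0912.2174.

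\bibitem{NIST}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors.
\emph{NIST Handbook of Mathematical Functions}.
Cambridge University Press, 2010.

\bibitem{Seidel}
R.~Seidel.
Data-specific analysis of string sorting.
In \emph{Proc. 21st ACM--SIAM Symposium on Discrete Algorithms}, 2010,
1278--1286.

\bibitem{VCFF}
B.~Vall\'ee, J.~Cl\'ement, J.~A. Fill, and P.~Flajolet.
The number of symbol comparisons in QuickSort and QuickSelect.
In \emph{Automata, Languages and Programming (ICALP 2009)}, Lecture Notes in
Comput. Sci. 5555, Springer, 2009, 750--763.

\end{thebibliography}

\end{document}
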